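\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Dy}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\DE}{\mathcal D(\mathcal E)}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary construction of Brownian motion on $\R$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya, Eckhoff and Winter constructed Brownian motion on every locally compact $\R$-tree with a Radon speed measure of full support. We give a short proof of their existence and uniqueness theorem. An explicit cut-off function replaces the approximation by finite subtrees, and a maximal inequality replaces the theory of regular Dirichlet forms. The proof uses Hilbert space theory, Kolmogorov's extension theorem and Doob's inequalities. It needs no capacities and does not quote Fukushima's existence theorem.
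\end{abstract}

\maketitle

\section{Introduction and main result}

A diffusion on an interval, on natural scale and with speed measure $\nu$, is described by the energy $\frac12\int (f')^2\,\dd x$, viewed as a form on $L^2(\nu)$. Every arc of an $\R$-tree is an interval, so the same energy can be written down on a tree. The problem is to show that it again comes from a diffusion.

This was done for the continuum random tree in \cite{Kre95} and for a class of trees that need not be locally compact in \cite{Eva00}. In \cite{Kig95} the form is obtained on complete, locally compact trees as a limit of finite networks. The result for all locally compact trees is Theorem~1 of \cite{AEW13}. Its proof has two parts. First the form is shown to be regular, by interpolation on finite subtrees in the complete case and a localization argument in general. Then the process is obtained from Fukushima's existence theorem and the accompanying results on path continuity and exceptional sets \cite[Chapters 2, 4 and 7]{FOT94}. The later treatment in \cite{ALW17} quotes this regularity result. The approach through resistance forms \cite[Chapters 6 and 9]{Kig12} also passes through regularity and Fukushima's theorem.

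The purpose of this paper is to replace both parts by short direct arguments. For the first we use a function, given by the single formula \eqref{e:cutoff}, which is positive exactly on a Voronoi cell. It treats compact, complete and incomplete trees alike. For the second we use that point evaluations are continuous on the Dirichlet space. The transition function is then defined at every point from the start, and one maximal inequality leads to both the path regularity and the strong Markov property.

Several ingredients are borrowed. The bound on point evaluations is used in \cite{Kre95} and \cite[Lemma~3.4]{AEW13} to show that points have positive capacity. Our cut-off function is built from the distance functions of \cite[Examples~2.1 and~2.2]{AEW13}, and related cut-off functions are constructed under a doubling assumption in \cite[Lemma~3.3]{BCY25}. Regularizing a process by supermartingales, dominating a function by a potential of smaller norm, and deducing the absence of jumps from locality are classical ideas; see \cite{Fuk71,Sil73,MR92,FOT94}. Our contribution is to arrange them into a complete proof which needs none of the surrounding theory.

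\subsection{Set-up}
In this subsection we fix the notation, which is mostly that of \cite{AEW13}.

\medskip
{\bf $\R$-tree:} A metric space $(T,r)$ is an \emph{$\R$-tree} if any two points $x,y$ are joined by a unique arc $[x,y]$, and this arc is isometric to an interval of length $r(x,y)$. Throughout we assume:
\begin{itemize}
\item[(A1)] $(T,r)$ is a locally compact $\R$-tree.
\item[(A2)] $\nu$ is a Borel measure on $T$ which is finite on compact sets and positive on open balls.
\end{itemize}
Like every connected, locally compact metric space, $T$ is separable. Hence its one-point compactification $T_\Delta:=T\cup\{\Delta\}$ is metrizable; the point $\Delta$ is isolated if $T$ is compact. \emph{Functions on $T$ are given the value $0$ at $\Delta$.} We write $\cC_c(T)$ for the continuous functions with compact support and $\cC_\infty(T)$ for those which vanish at infinity. By (A2), an inequality between continuous functions on $T$ which holds $\nu$-almost everywhere holds everywhere.

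\medskip
{\bf Length measure and gradient:} Fix a root $\rho\in T$. The \emph{length measure} $\lambda$ of \cite{EPW06} is Lebesgue measure on each arc, and is carried by the arcs $[\rho,a]$ with $a$ in a countable dense set. Let $\cF$ be the space of functions $f:T\to\R$ for which there is $\nabla f\in L^2(\lambda)$ with
\begin{equation}\label{e:grad}
  f(x)=f(\rho)+\int_{[\rho,x]}\nabla f\,\dd\lambda,\qquad x\in T.
\end{equation}
On each arc $[\rho,a]$ the \emph{gradient} $\nabla f$ is the usual derivative, so it is unique up to $\lambda$-null sets. By the Cauchy--Schwarz inequality, \eqref{e:grad} implies absolute continuity. Thus $\cF$ is the space of locally absolutely continuous functions with square integrable gradient used in \cite{AEW13}.

\medskip
{\bf The Dirichlet form:} Put
\begin{equation}\label{e:form}
  \cE(f,g):=\frac12\int\nabla f\,\nabla g\,\dd\lambda,
  \qquad
  \DE:=\cF\cap L^2(\nu)\cap\cC_\infty(T).
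\end{equation}
Let $(\cdot,\cdot)_\nu$ be the inner product of $L^2(\nu)$, and write $\cE_1:=\cE+(\cdot,\cdot)_\nu$ and $\|f\|:=\cE_1(f,f)^{1/2}$. Let $\cH$ be the closure of $\DE$ in $(\cF\cap L^2(\nu),\|\cdot\|)$. The latter space is complete by Proposition~\ref{P:space}, so $(\cE,\cH)$ is the closure of the form $(\cE,\DE)$.

\subsection{Main result}
A \emph{continuous strong Markov process} on $T$ is a strong Markov family of laws $\bP^x$ on continuous paths $B:[0,\infty)\to T_\Delta$, with $\bP^x\{B_0=x\}=1$ and with $\Delta$ absorbing. It is \emph{$\nu$-symmetric with Dirichlet form $(\cE,\cH)$} if its transition function induces on $L^2(\nu)$ the self-adjoint semigroup of this closed form.

\begin{theorem}[Brownian motion on $(T,r,\nu)$]\label{T:main}
Under (A1) and (A2), there is a continuous $\nu$-symmetric strong Markov process on $T$ with Dirichlet form $(\cE,\cH)$. Its law $\bP^x$ is uniquely determined for every $x\in T$. In particular, the process is unique up to $\nu$-equivalence.
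\end{theorem}

\begin{remark}[The domain has to be closed]
In \cite{AEW13} the theorem is stated with $\DE$ in place of $\cH$. If $(\cE,\DE)$ is closed, the two domains coincide. Otherwise $(\cE,\DE)$ is not the Dirichlet form of any process, and the statement has to be read with the closure, as is done in \cite[Section~2.2]{ALW17}. This case occurs. If $T=\R$ and $\nu$ is finite, then $f_n(x):=(1-|x|/n)^+$ has energy $1/n$ and converges in $\|\cdot\|$ to $\one_T\notin\cC_\infty(T)$.\hfill$\qed$
\end{remark}

\subsection{Outline}
Section~\ref{S:space} studies the space $\cH$ and is the only place where the tree structure is used. Section~\ref{S:pot} provides the transition function and the maximal inequality. In Section~\ref{S:proof} we prove Theorem~\ref{T:main}.

\section{The Dirichlet space}\label{S:space}

In this section we collect the properties of $\cH$ that we need.

\begin{proposition}[The Dirichlet space]\label{P:space}
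\leavevmode
\begin{itemize}
\item[(i)] $(\cF\cap L^2(\nu),\cE_1)$ is a Hilbert space of continuous functions. For each compact $K\subseteq T$ there is $C_K<\infty$ with $\sup_K|f|\le C_K\|f\|$ for all $f$ in this space.
\item[(ii)] If $f\in\cH$, then $|f|$ and $(0\vee f)\wedge1$ belong to $\cH$ and have energy at most $\cE(f,f)$.
\item[(iii)] If $\psi\in\DE$, then $(\psi-1)^+$ and $\psi\wedge1$ belong to $\DE$, and $\cE((\psi-1)^+,\psi\wedge1)=0$.
\item[(iv)] There is a countable set $\Psi\subseteq\DE\cap\cC_c(T)$ of non-negative functions such that for all $x\in T$ and $y\in T_\Delta\setminus\{x\}$, some $\psi\in\Psi$ satisfies $\psi(x)>1$ and $\psi(y)=0$.
\item[(v)] $\cH$ is dense in $L^2(\nu)$.
\end{itemize}
\end{proposition}

The last two parts require cut-off functions. The obvious candidate $(\eps-r(x,\cdot))^+$ may have infinite energy, because balls may have infinite length. We use differences of distances instead.

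\begin{lemma}[Cut-off functions]\label{L:cutoff}
If the closed ball of radius $\eps>0$ around $x$ is compact, then there is $\psi\in\DE$ with $\psi\ge0$, $\psi(x)=2$, and $\psi(y)=0$ whenever $r(x,y)\ge\eps$.
\end{lemma}

Both proofs use the chain rule. If $\Phi:\R\to\R$ is continuous and piecewise linear with finitely many pieces, and $\Phi'$ is its right derivative, then for $f\in\cF$,
\begin{equation}\label{e:chain}
  \Phi\circ f\in\cF\qquad\text{and}\qquad\nabla(\Phi\circ f)=\Phi'(f)\,\nabla f .
\end{equation}
This is the one-dimensional chain rule, applied on each arc $[\rho,x]$. In particular, the vector space $\cF$ is stable under $f\mapsto|f|$, and hence under finite maxima and minima.

\begin{proof}[Proof of Lemma~\ref{L:cutoff}]
In a tree,
\[
  r(y,a)=r(\rho,y)+r(\rho,a)-2\lambda\big([\rho,y]\cap[\rho,a]\big).
\]
Hence $r(\cdot,a)-r(\cdot,x)$ belongs to $\cF$, with gradient $2(\one_{[\rho,x]}-\one_{[\rho,a]})$. The sphere $S:=\{z:r(x,z)=\eps\}$ is compact. Choose $a_1,\dots,a_n\in S$, $n\ge0$, such that each point of $S$ is within distance $\eps$ of some $a_i$, and put
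\begin{equation}\label{e:cutoff}
  \psi(y):=\frac2\eps\Big(\min\big\{\eps,\;r(y,a_1)-r(y,x),\;\dots,\;r(y,a_n)-r(y,x)\big\}\Big)^+ .
\end{equation}
Then $\psi\in\cF$ and $\psi(x)=2$. If $r(x,y)\ge\eps$, the arc $[x,y]$ meets $S$ in a point $z$, and for some $i$ we have $r(y,a_i)\le r(y,z)+\eps=r(y,x)$. So $\psi(y)=0$. Thus $\psi\in\cF\cap\cC_c(T)\subseteq\DE$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:space}]
(i) The arcs $[\rho,x]$ and $[\rho,y]$ differ only inside $[x,y]$. By \eqref{e:grad} and the Cauchy--Schwarz inequality,
\[
  |f(x)-f(y)|^2\le2\,r(x,y)\,\cE(f,f).
\]
So $f$ is continuous. Enlarge $K$ so that $\nu(K)>0$. Averaging over $y\in K$ gives
\[
  \sup_K|f|\le\nu(K)^{-1/2}(f,f)_\nu^{1/2}+\big(2\operatorname{diam}(K)\,\cE(f,f)\big)^{1/2}.
\]
Consequently a Cauchy sequence $(f_n)$ converges pointwise, as well as in $L^2(\nu)$, while $(\nabla f_n)$ converges in $L^2(\lambda)$. The identity \eqref{e:grad} passes to the limit, which proves completeness.

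(ii) Let $\Phi(s)$ be $|s|$ or $(0\vee s)\wedge1$. The energy bound follows from \eqref{e:chain}. If $f_n\in\DE$ and $f_n\to f$, then $(\Phi\circ f_n)$ is a bounded sequence in $\DE$, so a subsequence converges weakly in $\cH$. By (i), weak convergence implies pointwise convergence. The limit is therefore $\Phi\circ f$.

(iii) By \eqref{e:chain}, the two gradients are $\one_{\{\psi\ge1\}}\nabla\psi$ and $\one_{\{\psi<1\}}\nabla\psi$.

(iv) The open sets $\{\psi>1\}\times(T_\Delta\setminus\operatorname{supp}\psi)$, with $\psi$ as in Lemma~\ref{L:cutoff}, cover the separable metrizable space $\{(x,y)\in T\times T_\Delta:x\ne y\}$. Take a countable subcover.

(v) Let $K$ be compact and $\delta>0$. Cover $K$ by finitely many sets $\{\psi_i>1\}$, where the $\psi_i$ are cut-off functions with centres in $K$ and radii at most $\delta$. Then $1\wedge\sum_i\psi_i\in\DE$ equals $1$ on $K$ and vanishes outside the $\delta$-neighbourhood of $K$, which is relatively compact for small $\delta$. These functions converge to $\one_K$ in $L^2(\nu)$ as $\delta\downarrow0$, and such indicators span a dense subspace.
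\end{proof}

\begin{remark}[Regularity]
Although we shall not need it, Lemma~\ref{L:cutoff} also gives the regularity proved in \cite[Proposition~4.1]{AEW13}. The span of $\DE$ and the constants is a vector lattice in $\cC(T_\Delta)$ which separates points. By the Stone--Weierstrass theorem, $\DE$ is uniformly dense in $\cC_\infty(T)$. For $f\in\DE$, the compactly supported functions $(f-\delta)^+-(-f-\delta)^+$ converge to $f$ as $\delta\downarrow0$, uniformly and in $\cH$, because $\nabla f$ vanishes $\lambda$-almost everywhere on each level set of $f$. The same fact shows that $\cE$ is strongly local. A reader who is willing to quote \cite[Theorems~7.2.1, 7.2.2 and~4.2.7]{FOT94}, as \cite{AEW13} does, may therefore stop here.\hfill$\qed$
\end{remark}

\section{Transition function, Green kernel and potentials}\label{S:pot}

In this section we construct the process at dyadic times and prove the maximal inequality.

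\subsection{The transition function}
The form $(\cE,\cH)$ is closed and densely defined. So there is a self-adjoint operator $L\ge0$ on $L^2(\nu)$ such that $\cH$ is the domain of $\sqrt L$ and $\cE(f,g)=(\sqrt Lf,\sqrt Lg)_\nu$. Put $P_t:=e^{-tL}$. The spectral theorem gives the following.
\begin{itemize}
\item[(S1)] For $f\in L^2(\nu)$, the map $t\mapsto P_tf$ is continuous from $(0,\infty)$ to $\cH$, and $\|P_tf\|^2\le(1+t^{-1})(f,f)_\nu$. If $f\in\cH$, it is also continuous at $t=0$.
\item[(S2)] For $f,g\in\cH$, we have $t^{-1}(f,g-P_tg)_\nu\to\cE(f,g)$ as $t\downarrow0$.
\item[(S3)] For $h\in L^2(\nu)$ and $0<t\le\infty$, the integral $v:=\int_0^te^{-s}P_sh\,\dd s$ converges in $\cH$, and $\cE_1(u,v)=(u-e^{-t}P_tu,h)_\nu$ for all $u\in\cH$. For $t=\infty$ the right hand side is $(u,h)_\nu$.
\end{itemize}
We also use the Beurling--Deny criterion \cite[Theorem~1.4.1]{FOT94}: if $f\mapsto(0\vee f)\wedge1$ preserves the domain of a closed form and does not increase the energy, then $0\le f\le1$ implies $0\le P_tf\le1$. It applies by Proposition~\ref{P:space}(ii).

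Let $t>0$ and $x\in T$. By (S1) and Proposition~\ref{P:space}(i), $f\mapsto P_tf(x)$ is a bounded linear functional on $L^2(\nu)$. Hence
\begin{equation}\label{e:kernel}
  P_tf(x)=\int_TP_t(x,\dd y)\,f(y),\qquad\text{where }P_t(x,\cdot)\ll\nu\text{ on }T.
\end{equation}
If $\nu(A)<\infty$, then $P_t(\cdot,A)=P_t\one_A$ is continuous with values in $[0,1]$. So $P_t(x,\dd y)$ is a sub-probability kernel. The Chapman--Kolmogorov equation holds at every point, since $P_{s+t}f=P_sP_tf$ in $\cH$. Symmetry and monotone convergence give
\begin{equation}\label{e:subinv}
  \int P_tf\,\dd\nu\le\int f\,\dd\nu\qquad\text{for all Borel }f\ge0\text{ on }T.
\end{equation}
We place the missing mass at $\Delta$ and put $P_t(\Delta,\cdot):=\delta_\Delta$.

Let $\Dy$ be the set of non-negative dyadic rationals. By Kolmogorov's extension theorem there are laws $\bP^x$, $x\in T_\Delta$, under which the coordinate process $(Y_q)_{q\in\Dy}$ on $(T_\Delta)^{\Dy}$ is Markov with this transition function and starts at $x$.

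\subsection{Potentials and the maximal inequality}

\begin{definition}[Potentials; Green kernel]
We call $u\in\cH$ a \emph{potential} if $\cE_1(u,v)\ge0$ for all non-negative $v\in\cH$. The \emph{Green kernel} at $x\in T$ is the element $g_x\in\cH$ with $\cE_1(g_x,v)=v(x)$ for all $v\in\cH$. It exists by Proposition~\ref{P:space}(i).
\end{definition}

\begin{lemma}[Potentials]\label{L:pot}
\leavevmode
\begin{itemize}
\item[(i)] If $u$ is a potential, then $(e^{-q}u(Y_q))_{q\in\Dy}$ is a non-negative supermartingale under every $\bP^x$.
\item[(ii)] The potentials span a dense subspace of $\cH$.
\item[(iii)] For each $f\in\cH$ there is a potential $u\ge|f|$ with $\|u\|\le\|f\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $h\ge0$ in (S3), then $v\ge0$, and so $(u-e^{-t}P_tu,h)_\nu\ge0$. Hence $e^{-t}P_tu\le u$, and letting $t\to\infty$ gives $u\ge0$. Both inequalities hold everywhere by continuity. Now apply the Markov property.

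(ii) Each $g_x$ is a potential, and a function orthogonal to all $g_x$ is zero.

(iii) Let $u$ be the element of smallest norm in the closed convex set $\{v\in\cH:v\ge|f|\}$. This set contains $|f|$, so $\|u\|\le\|f\|$ by Proposition~\ref{P:space}(ii). For non-negative $v\in\cH$ and $s>0$ we have $\|u+sv\|^2\ge\|u\|^2$. Letting $s\downarrow0$ gives $\cE_1(u,v)\ge0$.
\end{proof}

We use two results of Doob on a non-negative supermartingale $(M_q)_{q\in\Dy}$; see \cite[Chapter~II]{RY99}. First, $\eps\,\bP\{\sup_qM_q>\eps\}\le\bE[M_0]$ for $\eps>0$. Second, almost surely $M$ has finite one-sided limits along $\Dy$ at all real times.

\begin{proposition}[Maximal inequality]\label{P:max}
For $x\in T$, $f\in\cH$ and $\eps>0$,
\begin{equation}\label{e:max}
  \bP^x\Big\{\sup_{q\in\Dy}e^{-q}|f(Y_q)|>\eps\Big\}\le\frac{C_{\{x\}}\|f\|}{\eps}.
\end{equation}
In particular, if $f_n\in\cH$ and $\|f_n-f\|\le4^{-n}$, then $\bP^x$-almost surely $f_n(Y)\to f(Y)$ uniformly on bounded subsets of $\Dy$.
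\end{proposition}

\begin{proof}
With $u$ as in Lemma~\ref{L:pot}(iii), the probability is at most $u(x)/\eps$, and $u(x)\le C_{\{x\}}\|f\|$. For the second claim apply \eqref{e:max} to $f_n-f$ with $\eps=2^{-n}$ and use the Borel--Cantelli lemma.
\end{proof}

\section{Existence and uniqueness (Proof of Theorem~\ref{T:main})}\label{S:proof}

\subsection{Existence}
We first extend $Y$ to all times.

\begin{proposition}[Continuous paths]\label{P:paths}
Let $x\in T$. Then $\bP^x$-almost surely $Y$ extends to a continuous path $B:[0,\infty)\to T_\Delta$. Moreover, for each $f\in\cH$ the map $t\mapsto f(B_t)$ is $\bP^x$-almost surely continuous.
\end{proposition}

The second assertion needs a proof because functions in $\cH$ may be discontinuous at $\Delta$.

\begin{proof}
{\it Step 1: One-sided limits.} If $f$ is a linear combination of potentials, then almost surely $f(Y)$ has one-sided limits at all times, by Lemma~\ref{L:pot}(i) and Doob's theorem. This property is preserved by locally uniform convergence. By Lemma~\ref{L:pot}(ii) and Proposition~\ref{P:max}, it holds for each $f\in\cH$, and so for all $\psi\in\Psi$ simultaneously. These functions are continuous on the compact space $T_\Delta$ and separate its points. Hence, for every starting point, $Y$ almost surely has limits $Y_{s+}$ at all $s\ge0$ and $Y_{s-}$ at all $s>0$.

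\smallskip
{\it Step 2: Almost every starting point.} For $\psi\in\Psi$ put $\varphi:=(\psi-1)^+$, $\chi:=\psi\wedge1$ and
\[
  F_\psi(a,b):=\varphi(a)\big(1-\chi(b)\big)+\big(1-\chi(a)\big)\varphi(b),\qquad a,b\in T_\Delta .
\]
The functions $F_\psi$ are continuous and non-negative. By Proposition~\ref{P:space}(iv), whenever $a\neq b$ one of them is positive at $(a,b)$. Let $w_t(a):=\int P_t(a,\dd b)F_\psi(a,b)$, and note that $w_t(\Delta)=0$. By \eqref{e:subinv}, symmetry and $\varphi\chi=\varphi$,
\[
  \int w_t\,\dd\nu=\int\varphi\,\dd\nu+\int P_t\varphi\,\dd\nu-2(\varphi,P_t\chi)_\nu\le2(\varphi,\chi-P_t\chi)_\nu .
\]
Fix $m\in\N$, take $t=2^{-n}$ and put $S_n:=\sum_{0\le k<m/t}F_\psi(Y_{kt},Y_{(k+1)t})$. The $k$th summand has $\bP^y$-expectation $P_{kt}w_t(y)$. By \eqref{e:subinv}, (S2) and Proposition~\ref{P:space}(iii),
\begin{equation}\label{e:count}
  \int\nu(\dd y)\,\bE^y[S_n]\le\frac{2m}{t}\,(\varphi,\chi-P_t\chi)_\nu\;\xrightarrow[n\to\infty]{}\;2m\,\cE(\varphi,\chi)=0 .
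\end{equation}
Fatou's lemma shows that for $\nu$-almost every $y$, $\bP^y$-almost surely, $\liminf_nS_n=0$ for all $m$ and $\psi$.

Suppose that a path with one-sided limits has no continuous extension. Then $Y_{s-}\ne Y_{s+}$ at some $s\notin\Dy$, or $Y_s$ differs from a one-sided limit at some $s\in\Dy$. In either case there are $k_n$ with $k_n2^{-n}\to s$ such that $(Y_{k_n2^{-n}},Y_{(k_n+1)2^{-n}})$ converges to a pair $(a,b)$ with $a\ne b$. Then $\liminf_nS_n\ge F_\psi(a,b)>0$ for suitable $m$ and $\psi$. So $Y$ extends continuously $\bP^y$-almost surely for $\nu$-almost every $y$. The same is trivially true for $y=\Delta$.

\smallskip
{\it Step 3: Every starting point.} Having a continuous extension is a measurable event, as it means uniform continuity on bounded subsets of $\Dy$. By Step~2, the absolute continuity in \eqref{e:kernel} and the Markov property at the times $2^{-n}$, the path $Y$ extends continuously to $(0,\infty)$, $\bP^x$-almost surely. If $\psi\in\Psi$ and $\psi(x)>1$, then (S1) gives
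\[
  \bE^x\big[\psi(Y_{0+})\wedge1\big]=\lim_{q\downarrow0}P_q(\psi\wedge1)(x)=1 .
\]
So almost surely $\psi(Y_{0+})\ge1$ for all such $\psi$, and $Y_{0+}=x$ by Proposition~\ref{P:space}(iv).

\smallskip
{\it Step 4: Functions in $\cH$.} Choose $f_n\in\DE$ with $\|f_n-f\|\le4^{-n}$. The paths $f_n(B)$ are continuous. By Proposition~\ref{P:max} they are almost surely uniformly Cauchy on bounded subsets of $\Dy$, and hence on bounded intervals. Since $f_n\to f$ pointwise on $T_\Delta$, their limit is $f(B)$.
\end{proof}

From now on we regard $\bP^x$ as a law on continuous paths, with natural filtration $(\cG_t)_{t\ge0}$.

\begin{proof}[Proof of Theorem~\ref{T:main}; existence]
Let $\tau$ be a $(\cG_{t+})$-stopping time, and let $A\in\cG_{\tau+}$ with $A\subseteq\{\tau<\infty\}$. Put $\tau_n:=2^{-n}(\lfloor2^n\tau\rfloor+1)$, so that $A\cap\{\tau_n=q\}\in\cG_q$ for all $q\in\Dy$. For $f\in\cC_c(T)$ and $0<s\in\Dy$, the Markov property of $Y$ gives
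\[
  \bE^x\big[\one_A\,f(B_{\tau_n+s})\big]=\bE^x\big[\one_A\,P_sf(B_{\tau_n})\big].
\]
The function $P_sf$ is bounded and belongs to $\cH$. By Proposition~\ref{P:paths} we may let $n\to\infty$, and obtain
\begin{equation}\label{e:smp}
  \bE^x\big[\one_A\,f(B_{\tau+s})\big]=\bE^x\big[\one_A\,P_sf(B_\tau)\big].
\end{equation}
By path continuity and (S1), this extends to all real $s>0$. A probability measure on $T_\Delta$ is determined by the integrals of functions in $\cC_c(T)$. Hence \eqref{e:smp} says that $B$ is strong Markov with transition function $P_t(x,\dd y)$. Taking for $\tau$ the hitting time of $\Delta$ shows that $\Delta$ is absorbing. By \eqref{e:kernel}, $B$ is $\nu$-symmetric with Dirichlet form $(\cE,\cH)$.
\end{proof}

\subsection{Uniqueness}
The form determines the law from almost every starting point. The following lemma takes care of the remaining points. Put $\sigma_x:=\inf\{t\ge0:B_t=x\}$.

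\begin{lemma}[Points are hit]\label{L:hit}
Let $x\in T$. Then $\bP^y\{\sigma_x<\infty\}>0$ for all $y$ in a neighbourhood of $x$.
\end{lemma}

\begin{proof}
Let $K_n$ be compact balls around $x$ with positive radii decreasing to $0$. Put $C:=C_{K_1}$, $h_n:=\one_{K_n}/\nu(K_n)$ and $u_n:=\int_0^\infty e^{-t}P_th_n\,\dd t$. By (S3), $\|u_n\|^2=(u_n,h_n)_\nu\le C\|u_n\|$, so $u_n\le C^2$ on $K_n$. Let $\eta_n$ be the entrance time of $K_n$. Then (S3) and the strong Markov property give
\[
  (g_y,h_n)_\nu=u_n(y)=\bE^y\Big[\int_{\eta_n}^\infty e^{-t}h_n(B_t)\,\dd t\Big]\le C^2\,\bE^y\big[e^{-\eta_n}\big].
\]
Since the paths are continuous, $\eta_n\uparrow\sigma_x$. Hence $g_x(y)=g_y(x)\le C^2\,\bE^y[e^{-\sigma_x}]$. Finally, $g_x$ is continuous, and $g_x(x)=\|g_x\|^2>0$ by Lemma~\ref{L:cutoff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}; uniqueness]
Let $(\tilde\bP^x)$ be a second such process, with transition function $\tilde P_t$. For $f\in\cC_c(T)$ we have $\tilde P_tf=P_tf$, $\nu$-almost everywhere. Using a countable uniformly dense subset of $\cC_c(T)$, we find a $\nu$-null set $N\subseteq T$ such that $\tilde P_q(y,\cdot)=P_q(y,\cdot)$ for all $y\notin N$ and $0<q\in\Dy$. By \eqref{e:kernel}, these measures do not charge $N$. So for $y\notin N$ the finite-dimensional distributions at dyadic times agree, and $\tilde\bP^y=\bP^y$.

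Now let $x\in T$ be arbitrary. By Lemma~\ref{L:hit} and (A2), there is $y\notin N$ with $\bP^y\{\sigma_x<\infty\}>0$. Under $\bP^y=\tilde\bP^y$, consider the law of $(B_{\sigma_x+t})_{t\ge0}$ conditioned on $\sigma_x<\infty$. By the strong Markov property of the two processes, it equals both $\bP^x$ and $\tilde\bP^x$.
\end{proof}

\end{document}
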